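\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^\intercal}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Integer programs with nearly totally unimodular matrices:\\ a short proof for the cographic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aprile, Fiorini, Joret, Kober, Seweryn, Weltge and Yuditsky gave a strongly polynomial-time algorithm for integer programs whose coefficient matrix has bounded subdeterminants and is, apart from a bounded number of rows and columns, the transpose of a network matrix. Their proof rests on the graph minor structure theorem. We give a short, elementary proof of their theorem. The algorithm is simpler too: prescribe the values of a bounded number of linear forms in all possible ways, solve the resulting linear programs, and return the best integer solution found.

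The analysis has two steps. First, a Lagrange multiplier replaces the extra constraints by congruences. Second, a zero-sum argument shows that the congruences can in turn be replaced by fixing a bounded number of vertex potentials.
\end{abstract}

\section{Introduction}

Integer programming is NP-hard, and many of its tractable cases are described by a parameter of the coefficient matrix. One such parameter is the largest absolute value of a subdeterminant. An integer matrix $M$ is \emph{totally $\Delta$-modular} if this value is at most $\Delta$. A well-known conjecture asserts that, for fixed $\Delta$, the integer program
\begin{equation}\label{IP}
\max\{p\tr x : Mx\le b,\ x\in\Z^n\} \tag{IP}
\end{equation}
with integer $p,b$ and totally $\Delta$-modular $M$ can be solved in polynomial time. For $\Delta=1$ it suffices to solve a linear program (LP), and the case $\Delta=2$ is due to Artmann, Weismantel \& Zenklusen~\cite{AWZ}. For general $\Delta$, Fiorini, Joret, Weltge \& Yuditsky~\cite{FJWY} treated matrices with at most two nonzeros per row, and Kober~\cite{Kober} allowed a bounded number of further rows and columns.

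Aprile, Fiorini, Joret, Kober, Seweryn, Weltge \& Yuditsky~\cite{AFJ} proposed to study matrices that are totally unimodular apart from a bounded number of rows and columns, and they settled the cographic case. Their proof starts with a new proximity theorem and with dynamic programs for $1$-sums and $2$-sums. It then decomposes the remaining graphs, using the graph minor structure theorem, a method for removing vortices, and a theorem on face covers in surfaces. A further dynamic program runs on this decomposition. We know of no other proof.

\subsection{Main contribution}

We prove the main theorem of~\cite{AFJ}, in full, without any of these ingredients.

\begin{theorem}[Aprile et al.~\cite{AFJ}]\label{thm:main}
Fix $k,\Delta\in\Z_{\ge1}$. Then \eqref{IP} can be solved in strongly polynomial time whenever $M$ is totally $\Delta$-modular and deleting at most $k$ rows and at most $k$ columns of $M$ leaves the transpose of a network matrix.
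\end{theorem}

Here $A$ is the \emph{transpose of a network matrix} if it arises as follows from a connected directed graph with a spanning tree $T$. The columns of $A$ correspond to the arcs of $T$, and its rows to the other arcs. The row of an arc $(u,v)$ is the signed incidence vector of the path from $u$ to $v$ in $T$.

Beyond textbook facts on polyhedra and graphs, we use three classical results, which~\cite{AFJ} also uses: Tardos' LP algorithm, the proximity theorem of Cook, Gerards, Schrijver \& Tardos, and the recognition of network matrices. They are stated in Section~\ref{sec:algorithm} and are needed only to set up and solve the LPs.

\subsection{Approach}

We keep the starting point of~\cite{AFJ}. The variables become potentials on the vertices of a graph, and the bound on the subdeterminants implies that this graph has no rooted $K_{2,t}$-minor. Both ideas come from that paper, and we include short proofs. From there on, we study an optimal solution instead of the structure of the graph. We show that it becomes optimal for the LP relaxation once boundedly many potentials are fixed.

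The first step is to show that, after a Lagrangian change of the objective, an optimal solution stays optimal when the extra equations are only required modulo a constant $m$. This adapts to our setting the convexity of value functions on residue classes, which was developed for block-structured integer programs by Ligthart~\cite{Lig}, Kouteck\'y, Lassota \& Ligthart~\cite{KLL}, and Jansen, Ohnesorge \& Wambsganz~\cite{JOW}, following~\cite{CKLPP,ER}.

The second step replaces the congruences by a bounded number of fixed vertices. For prime power moduli, N\"agele, Sudakov \& Zenklusen~\cite{NSZ} proved a statement of this kind for all submodular functions, and our algorithm follows their scheme of partial enumeration. Our modulus is in general not a prime power. For arbitrary moduli, N\"agele, N\"obel, Santiago \& Zenklusen~\cite{NNSZ} solved the feasibility problem by a zero-sum argument, which we reuse. Our main new ingredient, Theorem~\ref{thm:closed}, handles optimization for every modulus when a rooted $K_{2,t}$-minor is excluded.

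The multiplier and the congruences appear only in the analysis. The algorithm never computes them.

\section{Overview}\label{sec:overview}

A set of vertices of a graph is \emph{connected} if it is nonempty and induces a connected subgraph. Its \emph{components} are its maximal connected subsets. Two disjoint sets are \emph{adjacent} if an edge joins them. In directed graphs these terms refer to the underlying undirected graph. A graph is \emph{$2$-connected} if it is connected and has no cut vertex. We write $\chi^S$ for the incidence vector of $S$, and $c(S):=\sum_{v\in S}c(v)$.

\subsection{Integer potentials}

Following~\cite{AFJ}, a \emph{docset} of a graph with vertex set $V$ is a set $S$ such that both $S$ and $V\setminus S$ are connected. We will reduce Theorem~\ref{thm:main} to a statement about the following problem.

\begin{problem}\label{prob}
Let $G$ be a $2$-connected graph with vertex set $V$. Let $P\subseteq\R^V$ be defined by finitely many inequalities $y(u)-y(v)\le\beta$, each with $uv$ an edge of $G$ and $\beta\in\Z$. Let $p\in\R^V$, $W\in\Z^{k\times V}$ and $d\in\Z^k$, where $p\tr\one=0$, $W\one=\zero$, and $\|W\chi^S\|_\infty\le\Delta$ for every docset $S$. Solve
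\[
\max\{p\tr y : y\in P\cap\Z^V,\ Wy=d\}.
\]
\end{problem}

We call $p\tr y$ the \emph{profit} and $Wy$ the \emph{weight} of $y$. The weight of a set $S$ is $W\chi^S$. Adding a constant vector to $y$ affects neither its profit, nor its weight, nor its membership in $P$.

\begin{theorem}\label{thm:fix}
There is a computable function $f$ with the following property. For every optimal solution $y^*$ of Problem~\ref{prob}, there is a set $X\subseteq V$ with $|X|\le f(k,\Delta)$ such that $y^*$ is optimal for the linear program
\[
\max\{p\tr y : y\in P,\ Wy=d,\ y(v)=y^*(v)\text{ for all }v\in X\}.
\]
\end{theorem}

Theorem~\ref{thm:fix} follows by combining the next three results.

\subsection{From equations to congruences}

\begin{proposition}\label{prop:mod}
There is a computable positive integer $m=m(k,\Delta)$ with the following property. For every optimal solution $y^*$ of Problem~\ref{prob}, there is $\lambda\in\R^k$ such that $y^*$ maximizes $p\tr y-\lambda\tr Wy$ over all $y\in P\cap\Z^V$ with $Wy\equiv d\pmod m$.
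\end{proposition}

\subsection{From congruences to fixed vertices}

Let $G$ be a graph with a set $R$ of vertices called \emph{roots}. A \emph{rooted $K_{2,t}$-model} consists of $t+2$ disjoint connected sets, two \emph{poles} and $t$ \emph{central sets}, such that each central set contains a root and is adjacent to both poles. If there is such a model, then $(G,R)$ has a \emph{rooted $K_{2,t}$-minor}. The next lemma is proved in~\cite{AFJ} with $4$ in place of $6$.

\begin{lemma}\label{lem:minor}
In Problem~\ref{prob}, let $R$ be the set of vertices whose column in $W$ is nonzero. Then $(G,R)$ has no rooted $K_{2,t}$-minor for $t=6k\Delta+1$.
\end{lemma}

A set of vertices of a directed graph is \emph{closed} if no arc leaves it.

\begin{theorem}\label{thm:closed}
Let $G$ be a directed graph with vertex set $V$, and let $R\subseteq V$ be such that $(G,R)$ has no rooted $K_{2,t}$-minor. Let $\Gamma$ be an abelian group of order $s$, let $w\colon V\to\Gamma$ vanish outside $R$, and let $c\in\R^V$. Suppose that
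\begin{equation}\label{eq:hyp}
c(H)\ge c(V)\quad\text{for every closed set $H$ with $w(H)=w(V)$.}
\end{equation}
Then there is a set $X\subseteq R$ with $|X|\le25s^3t$ such that $c(H)\ge c(V)$ for every closed set $H\supseteq X$.
\end{theorem}

\subsection{Two counting facts}

We use each of the following standard facts several times.

\begin{observation}\label{obs:zero}
In an abelian group of order $s$, every family of at least $s$ elements has a nonempty subfamily with sum zero.
\end{observation}

\begin{proof}
Two of the partial sums, the empty one included, coincide.
\end{proof}

\begin{observation}\label{obs:third}
Let $\varphi$ be a map defined on a finite set $B$, with $\varphi(a)\ne a$ for all $a\in B$. Its values need not lie in $B$. Then some $B'\subseteq B$ with $|B'|\ge|B|/3$ satisfies $\varphi(a)\notin B'$ for all $a\in B'$.
\end{observation}

\begin{proof}
Join $a$ to $\varphi(a)$ whenever $\varphi(a)\in B$. No subgraph of this graph has more edges than vertices, so every nonempty subgraph has a vertex of degree at most $2$. Hence the graph is $3$-colorable. Take a largest color class.
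\end{proof}

\subsection{Outline}

Section~\ref{sec:mult} proves Proposition~\ref{prop:mod}. Section~\ref{sec:cographic} proves Lemma~\ref{lem:minor} and then, assuming Theorem~\ref{thm:closed}, derives Theorems~\ref{thm:fix} and~\ref{thm:main}. Section~\ref{sec:closed} proves Theorem~\ref{thm:closed} and is independent of the two sections before it. Section~\ref{sec:discussion} contains concluding remarks.

\section{Docsets and multipliers}\label{sec:mult}

Throughout this section we consider an instance of Problem~\ref{prob}. We show that two integer points with suitably congruent weights can be averaged. The multiplier then comes from Farkas' lemma.

\subsection{Decompositions into docsets}

The following is the usual conformal decomposition into circuits, written for potentials.

\begin{lemma}\label{lem:decomp}
For $y,y'\in P\cap\Z^V$ there are docsets $S_1,\dots,S_\ell$, not necessarily distinct, such that $y'-y-\sum_{i=1}^\ell\chi^{S_i}$ is constant and $y+\sum_{i\in I}\chi^{S_i}\in P$ for every $I\subseteq[\ell]$.
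\end{lemma}

\begin{proof}
Suppose that $g:=y'-y$ is not constant. Let $K$ be a component of the set where $g$ is largest, and let $K'$ be a component of $V\setminus K$. Every component of $V\setminus K$ is adjacent to $K$, so $S:=V\setminus K'$ is a docset. Every edge $uv$ with $u\in S$ and $v\notin S$ has $u\in K$, and hence $g(u)-g(v)\ge1$. Subtracting $\chi^S$ from $g$ moves these differences one unit towards zero and leaves the differences along all other edges unchanged. Repeat until $g$ is constant. Along each edge, the difference of $y+\sum_{i\in I}\chi^{S_i}$ then lies between those of $y$ and $y'$, so this point is in $P$.
\end{proof}

\subsection{Averaging two solutions}

Let $q:=(2\Delta+1)^k$. The next lemma is a case of the integer decomposition property of dilated polyhedra, see~\cite{BGT,Lig}.

\begin{lemma}\label{lem:half}
There is a computable positive integer $h=h(k,\Delta)$ such that every finite family of vectors from $\{-\Delta,\dots,\Delta\}^k$ with sum in $h\Z^k$ has a subfamily with exactly half that sum.
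\end{lemma}

\begin{proof}
Let $B$ be the $k\times q$ matrix whose columns are the vectors in $\{-\Delta,\dots,\Delta\}^k$. Let $\delta$ be the least common multiple of its nonzero subdeterminants, and put $h:=2(q+1)\delta$. Let $z\in\Z_{\ge0}^q$ list the multiplicities in the family, so that $Bz=hg$ with $g\in\Z^k$.

The polyhedron $\{x\ge\zero:Bx=\delta g\}$ contains $z/(2q+2)$. Its vertices are integer by Cramer's rule, and its recession cone is nonnegative. By Carath\'eodory's theorem, $z\ge\sum_{i=1}^{q+1}\mu_ix_i$ for some vertices $x_i$ and reals $\mu_i\ge0$ with sum $2(q+1)$. Since $\sum_i\lfloor\mu_i\rfloor\ge q+1$, there are integers $0\le\nu_i\le\mu_i$ with sum $q+1$. The integer vector $z':=\sum_i\nu_ix_i$ satisfies $\zero\le z'\le z$ and $Bz'=hg/2$.
\end{proof}

\begin{lemma}\label{lem:avg}
If $y,y'\in P\cap\Z^V$ and $Wy\equiv Wy'\pmod h$, then some point of $P\cap\Z^V$ has weight $\frac12(Wy+Wy')$ and profit at least $\frac12(p\tr y+p\tr y')$.
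\end{lemma}

\begin{proof}
By Lemma~\ref{lem:half}, the docsets of Lemma~\ref{lem:decomp} split into two families of equal total weight. Adding either family to $y$ gives a point of $P\cap\Z^V$ of the required weight. The profits of these two points sum to $p\tr y+p\tr y'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mod}}

Let $r$ be the least integer with $2^r\ge(k+1)!\,(q\Delta)^k$, and put $m:=2^rh$. After a translation we have $y^*=\zero$ and $d=\zero$. We need $\lambda$ such that
\begin{equation}\label{eq:lambda}
p\tr y\le\lambda\tr Wy
\end{equation}
for all $y\in P\cap\Z^V$ with $Wy\in m\Z^k$. Let $\mathcal Y$ be the finite set of those such $y$ that are sums of at most $mq$ incidence vectors of docsets.

It suffices to satisfy~\eqref{eq:lambda} on $\mathcal Y$. Indeed, given any $y\in P\cap\Z^V$ with $Wy\in m\Z^k$, apply Lemma~\ref{lem:decomp} to $\zero$ and $y$. Remove groups of $m$ docsets of equal weight for as long as possible. Fewer than $mq$ docsets remain, and their total weight lies in $m\Z^k$. So, up to a constant vector, $y$ is a sum of elements of $\mathcal Y$.

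Suppose that no $\lambda$ satisfies~\eqref{eq:lambda} on $\mathcal Y$. By Farkas' lemma, the cone
\[
\Big\{\mu\in\R_{\ge0}^{\mathcal Y}:\sum_{y\in\mathcal Y}\mu_y\,Wy/m=\zero\Big\}
\]
has an extreme ray $\mu$ with $\sum_y\mu_y\,p\tr y>0$. The vectors $Wy/m$ are integer, with entries at most $q\Delta$ in absolute value. An extreme ray has at most $k+1$ nonzero entries, and by Cramer's rule we may scale them to integers that are at most $k!\,(q\Delta)^k$.

List each $y$ exactly $\mu_y$ times and pad the list with copies of $\zero$. We obtain $2^r$ points of $P\cap\Z^V$ with weights in $2^rh\Z^k$, total weight zero and positive total profit. Pair them up, and replace each pair by the point given by Lemma~\ref{lem:avg}. This yields such a list with $r-1$ in place of $r$. After $r$ rounds a single point remains. It has weight zero and positive profit, contradicting the optimality of $\zero$. \qed

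\section{Algorithm for the cographic case}\label{sec:cographic}

In this section we pass from~\eqref{IP} to potentials, exclude the rooted minor, and prove Theorems~\ref{thm:fix} and~\ref{thm:main}.

\subsection{Change of variables}

The substitution and the determinant argument in the next lemma follow~\cite{AFJ}. We obtain $2$-connectivity by adding one edge, at the price of doubling $\Delta$.

\begin{lemma}\label{lem:change}
Let $A$ be the transpose of a network matrix, with at least one column, and let $\left[\begin{smallmatrix}A\\W_0\end{smallmatrix}\right]$ be totally $\Delta$-modular. From a graph and a tree representing $A$, one can compute in polynomial time a $2$-connected graph $G$ and an oriented spanning tree $T$ of $G$ whose arcs index the columns of $A$, such that the substitution $x(u,v)=y(v)-y(u)$ for $(u,v)\in T$ has the following effect.
\begin{enumerate}
\item For each nonzero row $a\tr$ of $A$, the form $a\tr x$ becomes the difference of $y$ along an edge of $G$.
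\item $W_0x$ becomes $Wy$, where $W$ is integer, $W\one=\zero$, and $\|W\chi^S\|_\infty\le2\Delta$ for every docset $S$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the zero rows of $A$, and let the loopless graph $G_0$ and the tree $T$ represent what remains. Every cycle lies in a block, so we may reassemble the blocks of $G_0$ in a chain without changing $A$. That is, we take the blocks apart, choose distinct vertices $u_i,v_i$ in the $i$th block for $i\in[\ell]$, and identify $v_i$ with $u_{i+1}$ for $i<\ell$. Call the result $G_0$ again. Then $G:=G_0+u_1v_\ell$ is $2$-connected. Summing along paths of $T$ gives~(i). Clearly $W$ is integer and $W\one=\zero$.

Let $S$ be a docset of $G_0$, and let $x^S$ be the vector that corresponds to $y=\chi^S$. Choose a spanning tree $T'$ of $G_0$ with exactly one edge $e$ between $S$ and its complement. Let $N$ be the square matrix that maps the differences of a potential along $T$ to its differences along $T'$. Its rows are unit vectors and rows of $A$. It maps the integer lattice onto itself, so $\det N=\pm1$. Since $Nx^S$ is, up to sign, the unit vector of $e$, the vector $x^S$ consists, up to sign, of the cofactors of row $e$. Thus replacing row $e$ of $N$ by a row $\omega\tr$ of $W_0$ gives a matrix of determinant $\pm\omega\tr x^S$. Expanding along the unit rows shows that $|\omega\tr x^S|\le\Delta$. Hence $\|W\chi^S\|_\infty\le\Delta$.

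Now let $S$ be a docset of $G$ but not of $G_0$. Passing to the complement if necessary, we may assume that $S$ contains both ends of the new edge. In $G_0$, the set $S$ has two components, each adjacent to the connected complement of $S$. Both are therefore docsets of $G_0$, and $\|W\chi^S\|_\infty\le2\Delta$.
\end{proof}

\subsection{Rooted $K_{2,t}$-models}

Consider Problem~\ref{prob}, with the roots of Lemma~\ref{lem:minor}. As in~\cite{AFJ}, the plan is to modify a model until many central sets have nonzero weight.

\begin{lemma}\label{lem:split}
Let $U\subsetneq V$ be a connected set of weight zero that contains a root. Then $U$ has a partition into two connected sets of nonzero weight, both adjacent to $V\setminus U$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Note that $|U|\ge2$. As $G$ has no cut vertex, two distinct vertices of $U$ have neighbors outside $U$. Separating them by deleting an edge of a spanning tree of $G[U]$, we partition $U$ into connected sets $U',U''$, both adjacent to $V\setminus U$. We are done unless both have weight zero. In that case, say $U'$ contains a root, and partition it into $U_1,U_2$ by induction. Each $U_i$ is adjacent to $U''$ or to $V\setminus U$, and their union is adjacent to both. So we may number them such that $U_1$ is adjacent to $V\setminus U$ and $U_2$ is adjacent to $U''$. Then $U_1$ and $U_2\cup U''$ form the required partition.
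\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Suppose that there is a model with central sets $C_1,\dots,C_t$. As $G$ is connected, we may assume that the sets of the model partition $V$.

Split each $C_i$ of weight zero by Lemma~\ref{lem:split}, and define a \emph{move} for $i$ as follows. If one part is adjacent to both poles, keep it, and give the other part to a set of the model other than $C_i$ to which it is adjacent. Otherwise the two parts are adjacent to different poles, and we give one of them to its pole. Either way, the part that is kept has nonzero weight and is adjacent to both poles after the move.

Put $\varphi(i):=j$ if the move for $i$ gives a part to $C_j$, and $\varphi(i):=0$ for all other $i\in[t]$. Observation~\ref{obs:third} gives $J\subseteq[t]$ with $|J|\ge t/3>2k\Delta$ and $\varphi(J)\cap J=\varnothing$. Perform the moves for the indices in $J$. No set both gives and receives. So we still have a partition of $V$ into connected sets, every $C_i$ is adjacent to both poles, and now $C_i$ has nonzero weight for all $i\in J$.

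Some row $w$ of $W$ has $w(C_i)\ne0$ for more than $2\Delta$ indices $i$. If $L$ is a pole, then $L\cup\bigcup_{w(C_i)>0}C_i$ and $L\cup\bigcup_{w(C_i)<0}C_i$ are docsets. Their values under $w$ differ by more than $2\Delta$, a contradiction.
\end{proof}

\subsection{Fixing few potentials}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Translate so that $y^*=\zero$ and $d=\zero$. All inequalities defining $P$ then have $\beta\ge0$. Form a directed graph on $V$ with an arc $(u,v)$ for each inequality $y(u)-y(v)\le0$. A set $H$ is closed if and only if $\chi^H\in P$. By Lemma~\ref{lem:minor}, this graph has no rooted $K_{2,t}$-minor for $t=6k\Delta+1$.

Take $m$ and $\lambda$ from Proposition~\ref{prop:mod}. Put $c:=W\tr\lambda-p$ and $\Gamma:=(\Z/m\Z)^k$, and let $w(v)\in\Gamma$ be the column of $v$ in $W$, reduced modulo $m$. Then $c(V)=0$ and $w(V)=0$, and Proposition~\ref{prop:mod} gives~\eqref{eq:hyp}. Theorem~\ref{thm:closed} yields a set $X_1$ such that $c(H)\ge0$ for every closed set $H\supseteq X_1$.

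Now reverse all arcs and replace $c$ by $-c$. The closed sets turn into their complements, and $-c(V\setminus H)=c(H)$, so~\eqref{eq:hyp} holds again. Hence there is a set $X_2$ such that $c(H)\ge0$ for every closed set $H$ of the original graph that is disjoint from $X_2$. The set $X:=X_1\cup X_2$ has size at most
\[
f(k,\Delta):=50\,m^{3k}(6k\Delta+1).
\]

Let $y\in P$ vanish on $X$ and satisfy $Wy=\zero$. Each level set $\{v:y(v)\ge\tau\}$ is closed, and it either contains $X$ or is disjoint from $X$. Up to a constant vector, $y$ is a nonnegative combination of incidence vectors of its level sets. Therefore $p\tr y=-c\tr y\le0$.
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

We use the following results.
\begin{enumerate}
\item A rational LP can be solved with a number of arithmetic operations that is polynomial in the encoding length of its coefficient matrix, on numbers of size polynomial in the input size (Tardos~\cite{Tardos}).
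\item If $M$ is totally $\Delta$-modular, \eqref{IP} is feasible, and $\bar x$ is optimal for its LP relaxation, then \eqref{IP} has an optimal solution $x$ with $\|x-\bar x\|_\infty\le n\Delta$ (Cook et al.~\cite{CGST}).
\item One can decide in polynomial time whether a matrix is a network matrix, and if so find a graph and a tree representing it (see~\cite[\S20.1]{Schrijver}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the LP relaxation. If it is infeasible, we are done. If it is unbounded, then \eqref{IP} is infeasible or unbounded, and running the algorithm with $p=\zero$ tells which. So let $\bar x$ be an optimal solution, and translate $\lfloor\bar x\rfloor$ to the origin.\footnote{As usual for integer programs, rounding down counts as an arithmetic operation. It is already needed to solve $\max\{x:2x\le b,\ x\in\Z\}$.} By~(ii), it suffices to optimize over the integer points of the polytope
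\[
Q:=\{x\in\R^n:Mx\le b,\ \|x\|_\infty\le n\Delta\}.
\]

By enumeration and~(iii), find at most $k$ \emph{extra} rows and at most $k$ \emph{extra} columns whose deletion leaves the transpose $A$ of a network matrix. Adding zero rows, we may assume that there are exactly $k$ extra rows. Let $W_0$ be their restriction to the columns of $A$. If $A$ has no columns, then $n\le k$ and we enumerate the integer points of $Q$. Otherwise apply Lemma~\ref{lem:change} and choose a vertex $v_0$ of $G$.

Let $\mathcal F$ consist of the following linear forms in $x$: the extra variables, the extra rows, and, for each vertex $v$, the signed sum $y(v)-y(v_0)$ of the variables along the path from $v_0$ to $v$ in $T$. Their coefficients are integers of absolute value at most $\Delta$. To break ties, put $K:=2(n\Delta)^n+1$ and $\tilde p:=K^np+(1,K,\dots,K^{n-1})\tr$. The algorithm is as follows.

\begin{quote}
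For every choice of at most $2k+f(k,2\Delta)$ forms in $\mathcal F$, and of an integer value in $[-n^2\Delta^2,n^2\Delta^2]$ for each of them, maximize $\tilde p\tr x$ over the points of $Q$ at which these forms take these values. Among the LP solutions that are integer, return one that maximizes $\tilde p\tr x$. If there is none, report infeasibility.
\end{quote}

There are polynomially many LPs, and their matrices have integer entries bounded by $\Delta$. By~(i), the running time is strongly polynomial.

If $g$ is a nonzero integer vector with $\|g\|_\infty<K$, then $\tilde p\tr g\ne0$, and $p\tr g>0$ implies $\tilde p\tr g>0$. By Cramer's rule, every edge of each of our polytopes is parallel to such a vector. So every feasible LP above has a unique optimal solution. The difference of two distinct integer points of $Q$ is also such a vector. So if \eqref{IP} is feasible, a unique integer point $x^*$ of $Q$ maximizes $\tilde p\tr x$, and it is optimal for~\eqref{IP}. It remains to show that $x^*$ is optimal for one of the LPs.

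Fix the extra variables and the extra rows to their values at $x^*$. The constraints given by zero rows of $A$ then hold automatically. By Lemma~\ref{lem:change}, maximizing $\tilde p\tr x$ over the remaining integer points of $Q$ is an instance of Problem~\ref{prob} with $2\Delta$ in place of $\Delta$, where $P$ is given by the nonzero rows of $A$ and the variable bounds. The potential $y^*$ of $x^*$ with $y^*(v_0)=0$ is optimal for this instance. Take $X$ from Theorem~\ref{thm:fix}, and fix in addition $y(v)-y(v_0)=y^*(v)$ for all $v\in X$. The algorithm solves the resulting LP. Each of its feasible points, normalized by $y(v_0)=0$, is feasible for the LP of Theorem~\ref{thm:fix}. Hence $x^*$ is its optimal solution.
\end{proof}

\section{Closed sets in graphs without a rooted $K_{2,t}$-minor}\label{sec:closed}

In this section we prove Theorem~\ref{thm:closed}. We first show that~\eqref{eq:hyp} forces certain closed sets to have few relevant components. We then choose $X$ greedily. If $X$ were large, the bound on components would give us the poles of a rooted $K_{2,t}$-model.

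\subsection{Flats}

We call $c(H)$ the \emph{cost} of $H$. Unions and intersections of closed sets are closed, and so is every component of a closed set.

Let $H_0$ be inclusionwise maximal among the closed sets of minimum cost. Every closed set $H$ satisfies $c(H\cup H_0)=c(H)+c(H_0)-c(H\cap H_0)\le c(H)$. So it suffices to prove the conclusion for closed sets containing $H_0$. These correspond to the closed sets of $G-H_0$, which again satisfies the hypotheses. After deleting $H_0$, we may thus assume that \emph{every nonempty closed set has positive cost}. In particular,
\begin{equation}\label{eq:subadd}
c(H\cup H')\le c(H)+c(H')\quad\text{for all closed sets $H,H'$.}
\end{equation}

A \emph{flat} is a closed set that has no cheaper closed superset. Thus $V$ is a flat, and every flat costs at most $c(V)$. If $F$ is a flat and $H$ is closed, then $c(H\cap F)=c(H)+c(F)-c(H\cup F)\le c(H)$. It follows that the intersection of two flats $F,F'$ is a flat, because every closed set $H\supseteq F\cap F'$ satisfies
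\[
c(H)\ge c(H\cap F)\ge c(H\cap F\cap F')=c(F\cap F').
\]
So every $U\subseteq V$ lies in a unique smallest flat $\hull U$. We write $\hull v$ for $\hull{\{v\}}$ and call its cost the \emph{price} of the vertex $v$. A cheapest closed set containing $v$ is a flat, so it contains $\hull v$ and costs at least as much. Hence \emph{the price of $v$ is the least cost of a closed set containing $v$}.

\subsection{Flats with few components}

Order the roots by nondecreasing price. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:few}
Cut the ordered set $R$ into nonempty consecutive intervals $R_1,\dots,R_s$, starting with the lowest prices. Then there is $j\in[s]$ such that every flat containing $R_{j+1}\cup\dots\cup R_s$ has fewer than $2s$ components that meet $R_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: choosing $j$.} For $i\in[s]$ put
\[
E_i:=\hull{R_{i+1}\cup\dots\cup R_s}\qquad\text{and}\qquad Z_i:=\bigcup_{v\in R_1\cup\dots\cup R_{i-1}}\hull v.
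\]
The set $R\setminus(E_i\cup Z_i)$ lies in $R_i$, so these $s$ sets are pairwise disjoint. Applying Observation~\ref{obs:zero} to their values under $w$, we find a nonempty $J\subseteq[s]$ such that $H:=\bigcap_{i\in J}(E_i\cup Z_i)$ satisfies $w(H)=w(V)$. Let $j:=\max J$ and $E:=E_j$, and let $\theta>0$ be the lowest price in $R_j$. Since $E\subseteq E_i$ for all $i\le j$, we have $H=E\cup(H\cap Z_j)$.

\smallskip
\emph{Step 2: there is a closed set $Y$ with $w(E\cup Y)=w(V)$ and $c(Y)\le(s-1)\theta$.} Here we use the minimality argument of~\cite{NNSZ}. Call a set $Y$ \emph{light} if every $v\in Y$ has price at most $\theta$ and satisfies $\hull v\subseteq Y$. Light sets are closed. The set $H\cap Z_j$ is light, because it is built from flats by unions and intersections, and every vertex of $Z_j$ lies in a closed set of cost at most $\theta$. So we may choose an inclusionwise minimal light set $Y$ with $w(E\cup Y)=w(V)$.

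Let $Y_1,\dots,Y_\ell$ be the distinct inclusionwise maximal sets among the $\hull v$ with $v\in Y$. Their union is $Y$. The sets $C_i:=\{v\in Y:\hull v=Y_i\}$ are nonempty and pairwise disjoint. If $v\in Y$ and $\hull v$ meets $C_i$, then $\hull v\supseteq Y_i$, and so $v\in C_i$ by maximality. Hence removing any collection of the sets $C_i$ from $Y$ leaves a light set. If $\ell\ge s$, then Observation~\ref{obs:zero}, applied to the values $w(C_i\setminus E)$, contradicts the minimality of $Y$. Thus $\ell\le s-1$, and $c(Y)\le(s-1)\theta$ by~\eqref{eq:subadd}.

\smallskip
\emph{Step 3: a few components of $E$ carry almost all the cost.} Let $E'$ be an inclusionwise minimal union of components of $E$ with $w(E'\cup Y)=w(V)$. Observation~\ref{obs:zero}, applied to the values $w(K\setminus Y)$ for the components $K$ of $E'$, shows that $E'$ has fewer than $s$ components. By~\eqref{eq:hyp} and~\eqref{eq:subadd},
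\[
c(V)\le c(E'\cup Y)\le c(E')+(s-1)\theta.
\]

\smallskip
\emph{Step 4: counting components.} Let $F$ be a flat containing $R_{j+1}\cup\dots\cup R_s$, so that $F\supseteq E$. Fewer than $s$ components of $F$ meet $E'$. Let $F'$ be their union. The closed set $F'\cup(E\setminus E')$ contains the flat $E$, so $c(E)\le c(F')+c(E\setminus E')$ by~\eqref{eq:subadd}. That is, $c(E')\le c(F')$. Therefore
\[
c(F\setminus F')=c(F)-c(F')\le c(V)-c(E')\le(s-1)\theta.
\]
Every component of $F\setminus F'$ is closed. So it has positive cost, and it costs at least $\theta$ if it meets $R_j$. Hence at most $s-1$ of these components meet $R_j$.
\end{proof}

\subsection{Building a rooted $K_{2,t}$-model}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Call a set of roots \emph{sufficient} if every closed set containing it costs at least $c(V)$. By~\eqref{eq:hyp}, $R$ is sufficient. Starting from $R$, go through the roots in order, lowest price first, and delete the current root whenever the set stays sufficient. Let $X$ be the resulting sufficient set.

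Suppose that $|X|>25s^3t$. Cut $R$ into $s$ consecutive intervals, each containing at least $25s^2t$ elements of $X$. Take $j$ from Lemma~\ref{lem:few}, and put $B:=X\cap R_j$.

Let $a\in B$. Since $a$ was not deleted, some closed set of cost less than $c(V)$ contains $X\setminus\{a\}$ and all roots after $a$. Let $F_a$ be an inclusionwise maximal such set, and put $D_a:=V\setminus F_a$. By maximality, $F_a$ is a flat. As $X$ is sufficient, $D_a\cap X=\{a\}$. Moreover, $D_a$ is connected. Indeed, $c(D_a)>0$, so some component $K$ of $D_a$ has positive cost. The set $V\setminus K$ is closed, and maximality gives $K=D_a$.

For $I\subseteq B$ write $D_I:=\bigcup_{a\in I}D_a$. We have two bounds.
\begin{enumerate}[label=(\alph*)]
\item\label{a} No $s$ of the sets $D_a$ are pairwise disjoint. In particular, every $D_I$ has fewer than $s$ components.
\item\label{b} For every $I\subseteq B$, fewer than $2s$ components of $V\setminus D_I$ meet $B$.
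\end{enumerate}
If~\ref{a} failed, Observation~\ref{obs:zero} would give a nonempty disjoint union $D_I$ with $w(D_I)=0$. As $c(D_I)>0$, the closed set $V\setminus D_I$ would violate~\eqref{eq:hyp}. Statement~\ref{b} is Lemma~\ref{lem:few} for the flat $V\setminus D_I=\bigcap_{a\in I}F_a$.

For $a\in B$, let $Q_a$ be the component of $D_a\setminus D_{B\setminus\{a\}}$ that contains the root $a$. These sets are connected and pairwise disjoint. We will choose the central sets of the model among them.

\smallskip
\emph{The first pole.} By~\ref{a}, for all but fewer than $s$ elements $a\in B$, the set $D_a$ meets $D_{B\setminus\{a\}}$. For such $a$, since $D_a$ is connected, $Q_a$ is adjacent to $D_{\varphi(a)}$ for some $\varphi(a)\in B\setminus\{a\}$. Observation~\ref{obs:third} gives a set $B_1$ of these elements with $\varphi(B_1)\cap B_1=\varnothing$ and
\[
|B_1|\ge(25s^2t-s)/3\ge8s^2t.
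\]
Put $L:=D_{B\setminus B_1}$. Every $Q_a$ with $a\in B_1$ is disjoint from $L$ and adjacent to it. By~\ref{a}, $L$ has fewer than $s$ components.

\smallskip
\emph{The second pole.} By~\ref{b}, all but fewer than $2s$ elements $a\in B_1$ share their component of $V\setminus L$ with another element of $B_1$. For such $a$, take a shortest undirected path in $G-L$ from $Q_a$ to $\bigcup_{b\in B_1\setminus\{a\}}Q_b$. Say it ends in $Q_{\psi(a)}$. Its inner vertices avoid every $Q_b$ with $b\in B_1$. Observation~\ref{obs:third} gives a set $B_2$ of these elements with $\psi(B_2)\cap B_2=\varnothing$ and
\[
|B_2|\ge(8s^2t-2s)/3\ge2s^2t.
\]
Put $L':=V\setminus\big(L\cup\bigcup_{a\in B_2}Q_a\big)$. For $a\in B_2$, both $Q_{\psi(a)}$ and the inner vertices of the chosen path lie in $L'$. So $Q_a$ is adjacent to a component of $L'$ that meets $B_1\setminus B_2$. With $I:=(B\setminus B_1)\cup B_2$ we have $B_1\setminus B_2\subseteq V\setminus D_I\subseteq L'$, so by~\ref{b} there are fewer than $2s$ such components.

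\smallskip
Each of the at least $2s^2t$ sets $Q_a$ with $a\in B_2$ is thus adjacent to one of fewer than $s$ components of $L$, and to one of fewer than $2s$ components of $L'$. By the pigeonhole principle, $t$ of them are adjacent to the same two components. Together with these two components they form a rooted $K_{2,t}$-model, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof shows slightly more than Theorem~\ref{thm:main}: for these integer programs, the LP relaxation becomes exact once a bounded number of linear forms, taken from an explicit list, are fixed to the right values. The bound $f(k,\Delta)$ enters the exponent of the running time, and we have not tried to optimize it. Our argument does not recover the proximity theorem or the decomposition theorem of~\cite{AFJ}, which are of independent interest.

The proof of Proposition~\ref{prop:mod} uses the graph only through the conformal decomposition of Lemma~\ref{lem:decomp}, and every totally unimodular matrix admits such decompositions into circuits. The part that is specific to the cographic case is Theorem~\ref{thm:closed}, which depends on taking unions and intersections of closed sets. We do not know an analogue for circulations, and the graphic case raised in~\cite{AFJ} is not settled here.

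\begin{thebibliography}{CKLPP24}
\small

\bibitem[AFJ+25]{AFJ}
M.~Aprile, S.~Fiorini, G.~Joret, S.~Kober, M.~T. Seweryn, S.~Weltge, and Y.~Yuditsky.
Integer programs with nearly totally unimodular matrices: the cographic case.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0830. Extended abstract in \emph{SODA 2025}, 2301--2312. arXiv:2407.09477.

\bibitem[AWZ17]{AWZ}
S.~Artmann, R.~Weismantel, and R.~Zenklusen.
A strongly polynomial algorithm for bimodular integer linear programming.
In \emph{STOC 2017}, 1206--1219.

\bibitem[BGT97]{BGT}
W.~Bruns, J.~Gubeladze, and N.~V. Trung.
Normal polytopes, triangulations, and Koszul algebras.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 485:123--160, 1997.

\bibitem[CGST86]{CGST}
W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos.
Sensitivity theorems in integer linear programming.
\emph{Mathematical Programming}, 34:251--264, 1986.

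\bibitem[CKLPP24]{CKLPP}
J.~Cslovjecsek, M.~Kouteck\'y, A.~Lassota, M.~Pilipczuk, and A.~Polak.
Parameterized algorithms for block-structured integer programs with large entries.
In \emph{SODA 2024}.

\bibitem[ER26]{ER}
F.~Eisenbrand and T.~Rothvoss.
A parameterized linear formulation of the integer hull.
In \emph{SODA 2026}.

\bibitem[FJWY25]{FJWY}
S.~Fiorini, G.~Joret, S.~Weltge, and Y.~Yuditsky.
Integer programs with bounded subdeterminants and two nonzeros per row.
\emph{Journal of the ACM}, 72(1):1--50, 2025.

\bibitem[JOW26]{JOW}
K.~Jansen, F.~Ohnesorge, and C.~Wambsganz.
A fixed-parameter algorithm for 4-block integer programming.
arXiv:2609.23711, 2026.

\bibitem[KLL26]{KLL}
M.~Kouteck\'y, A.~Lassota, and K.~Ligthart.
4-block integer programming is in FPT.
arXiv:2609.26746, 2026.

\bibitem[Kob25]{Kober}
S.~Kober.
Totally $\Delta$-modular IPs with two non-zeros in most rows.
In \emph{IPCO 2025}, LNCS 15620, 355--370.

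\bibitem[Lig26]{Lig}
K.~Ligthart.
Value functions of separable convex integer programs are periodically convex.
arXiv:2606.30330, 2026.

\bibitem[NNSZ23]{NNSZ}
M.~N\"agele, C.~N\"obel, R.~Santiago, and R.~Zenklusen.
Advances on strictly $\Delta$-modular IPs.
In \emph{IPCO 2023}. arXiv:2302.07029.

\bibitem[NSZ19]{NSZ}
M.~N\"agele, B.~Sudakov, and R.~Zenklusen.
Submodular minimization under congruency constraints.
\emph{Combinatorica}, 39:1351--1386, 2019.

\bibitem[Sch86]{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Tar86]{Tardos}
\'E.~Tardos.
A strongly polynomial algorithm to solve combinatorial linear programs.
\emph{Operations Research}, 34:250--256, 1986.

\end{thebibliography}

\end{document}
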